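\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title{The exponential type of functions with all derivatives univalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study functions $f(z)=z+a_2z^2+\cdots$ that are univalent in the unit
disc together with all their derivatives. Shah and Trimble proved in 1969
that such functions are entire, and placed the largest possible exponential
type between $\pi$ and $3.4416$. We prove that it is $\pi$. We also
determine the largest possible value of
$\limsup_{r\to\infty} e^{-\pi r}\max_{|z|=r}|f(z)|$, and give sharp bounds
for the radii of univalence of successive derivatives. The proof has two
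stages. First we show that certain averages of the odd part of $f$ have no
zeros. From this we deduce a recursive integral inequality for the minimum
moduli of the odd parts of $f,f'',f^{(4)},\ldots,$ which is solved with
Lidstone polynomials.
\end{abstract}

\section{Univalent derivatives in the disc}

An analytic function is {\sl univalent} in a domain if it takes no value
twice there. Let $\D$ be the open unit disc, and let $S$ be the class of
functions
$$
f(z)=z+a_2z^2+a_3z^3+\cdots
$$
that are univalent in $\D$. The {\sl Shah--Trimble class} $E$ consists of
those $f\in S$ for which every derivative $f^{(n)}$ is also univalent in
$\D$. For an entire function $f$, put $M(r,f)=\max_{|z|=r}|f(z)|$. The
{\sl exponential type} of $f$ is $\limsup_{r\to\infty}r^{-1}\log M(r,f)$.

For example, $(e^{\pi z}-1)/\pi$ belongs to $E$, because two points of $\D$
cannot differ by a non-zero multiple of $2i$. Another member is
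$$
f_*(z)=\frac{\cosh \pi(z+1)-\cosh\pi}{\pi\sinh\pi}.
$$
Indeed, if $\cosh\pi\zeta$ or $\sinh\pi\zeta$ takes the same value at
$\zeta$ and $\zeta'$, then $\zeta-\zeta'\in 2i\mathbb{Z}$ or
$\re(\zeta+\zeta')=0$, and neither is possible for distinct points of
$1+\D$. Both examples have exponential type $\pi$.

Shah and Trimble \cite{ST1} proved that every $f\in E$ is entire and has
exponential type at most $2\alpha$, where $\alpha=\sup_{f\in E}|a_2|$, and
that $\pi/2\le\alpha<1.7208$. (The survey \cite{Shah} describes the theory
that grew from this.) The function $(e^{\pi z}-1)/\pi$ was believed to be
extremal for $\alpha$, which would have made $\pi$ the largest type.
Lachance \cite{Lachance}, who records this belief, refuted it by showing
that $\alpha>1.5910$; see also \cite{SS}. Thus the bound $2\alpha$ can never
be brought below $3.182$, and, as far as we know, the largest type has
remained undetermined between $\pi$ and $3.4416$. In this paper we show that
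it is $\pi$.

\begin{thm}\label{Type}
If $f\in E$, then
$$
|a_n|\le \frac{4\pi^{n-1}}{n!}\qquad (n\ge1).
$$
In particular, $f$ has exponential type at most $\pi$.
\end{thm}

For a fixed function and large $n$, the factor $4$ can be replaced by the
best constant. The extremal function is $f_*$, and not the exponential.

\begin{thm}\label{Growth}
If $f\in E$, then $n!\,|a_n|/\pi^{n-1}$ converges to a limit
$L_{\rm odd}$ along the odd integers and to a limit $L_{\rm even}$ along the
even integers. We have
$$
L_{\rm odd}\le 1,\qquad L_{\rm even}\le L_{\rm odd}\coth\pi,\qquad
\limsup_{r\to\infty}e^{-\pi r}M(r,f)\le\frac{1}{\pi(1-e^{-2\pi})}.
$$
All three are equalities when $f=f_*$.
\end{thm}

The proof is modelled on a theorem of Widder \cite{Widder40,Widder42}: a
real function $F$ with $(-1)^nF^{(2n)}\ge0$ on $[0,1]$ for all $n$ is entire
of exponential type at most $\pi$. Integration against $\sin\pi t$, and the
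use of iterated Green's functions and Lidstone polynomials, come from that
theory. When $f$ has real coefficients, its odd part is purely imaginary and
has no zeros on the segment $(0,i)$, so Widder's method applies directly.
With complex coefficients there is no preferred segment. Our main step,
Theorem~\ref{Green}, shows that the minimum modulus of the odd part on
circles obeys the inequality that Widder's method needs.

The result extends to derivatives that are univalent in discs of varying
size. Let $\rho_n$ be the {\sl radius of univalence} of $f^{(n)}$, the
radius of the largest disc about $0$ in which $f^{(n)}$ is analytic and
univalent (and $0$ if there is none). For a power series with finite radius
of convergence $R$, Shah and Trimble \cite{ST2} proved that
$\liminf n\rho_n\le4R$. We show that the best constant is $\pi$, and we
obtain the sharp analog for entire functions of given order and type. The
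opposite problem, of forcing infinitely many $\rho_n$ to be large, goes back
to Boas \cite{Boas}. It is governed by the Whittaker constant
\cite{Buckholtz}, whose value was recently obtained by Trung \cite{Trung}.

Section 2 locates the zeros of some averages of the odd part. Section 3
proves the inequality for minimum moduli, and Section 4 iterates it to prove
Theorem~\ref{Type}. In Section 5 we examine the case of equality and prove
Theorem~\ref{Growth}. Radii of univalence are treated in Section 6, and
Section 7 lists some questions that remain.

All computations in the paper can be checked by hand. Besides the theorems
of Rouch\'e and Hurwitz and the compactness of $S$, we use three classical
facts. The first two are in \cite[Chapters 2 and 4]{Duren} and the third is
in \cite[Chapter 3]{RS}.

\begin{itemize}
\item {\sl The area theorem.} If $f\in S$ and
$1/f(z)=1/z-a_2+\sum_{n\ge1}b_nz^n$, then $\sum n|b_n|^2\le1$. Standard
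consequences are $|a_2^2-a_3|\le1$ and $|a_2|\le2$.

\item {\sl Golusin's inequality.} If $f\in S$ and $0<|z|=|z'|=r<1$, then
$$
|1/f(z)-1/f(z')|\ge(1-r^2)\,|1/z-1/z'|.
$$

\item {\sl Walsh's coincidence theorem.} If a polynomial
$\Phi(\zeta_1,\ldots,\zeta_n)$ is symmetric and has degree at most one in
each variable, and all $|\zeta_j|\le1$, then
$\Phi(\zeta_1,\ldots,\zeta_n)=\Phi(\zeta,\ldots,\zeta)$ for some $\zeta$
with $|\zeta|\le1$.
\end{itemize}

\section{Odd parts and their averages}

It is convenient to enlarge $E$. Let $\U$ be the class of analytic functions
$f$ on $\D$ such that each of $f,f',f'',\ldots$ is univalent or constant.
This class is closed under differentiation, under rotation of the variable,
under $f\mapsto af+b$, and, by Hurwitz's theorem, under locally uniform
limits. Throughout, we write $d_n=f^{(n)}(0)$. We start from a slightly
weaker form of the estimate in \cite{ST1}, and include its short proof.

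\begin{lem}\label{Ratio}
If $f\in\U$, then $|d_{n+1}|\le\sqrt{12}\,|d_n|$ for all $n\ge1$. In
particular, $f$ is entire.
\end{lem}

{\it Proof.} Let $\sigma$ be the supremum of $|d_2/d_1|$ over the
non-constant members of $\U$. Then $\sigma\le4$. For $f\in\U$ and $n\ge1$ we
have $|d_{n+1}|\le\sigma|d_n|$, since $f^{(n-1)}$ belongs to $\U$ and both
sides vanish if it is constant. For non-constant $f$, the inequality
$|a_2^2-a_3|\le1$ gives
$$
\tfrac14|d_2/d_1|^2\le1+\tfrac16|d_3/d_1|\le1+\tfrac16\sigma^2 .
$$
Hence $\sigma^2/4\le1+\sigma^2/6$, that is, $\sigma^2\le12$.
\hfill $\Box$

\medskip

For the rest of this section, $f$ is a non-constant member of $\U$. Write
its {\sl odd part} as
$$
F(z)=\tfrac12\bigl(f(z)-f(-z)\bigr)=d_1z\,\phi(z^2),\qquad
\phi(w)=\sum_{k=0}^\infty\phi_kw^k .
$$
Then $\phi(0)=1$, and $\phi$ has no zeros in $\D$ because $f$ is univalent.
By Lemma~\ref{Ratio},
\begin{equation}\label{gamma}
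|\phi_k|\le\gamma_k:=\frac{12^k}{(2k+1)!}.
\end{equation}
Here $\gamma_1=2$, $\gamma_2=6/5$, $\gamma_3=12/35$, $\gamma_4=2/35$, and
$\gamma_{k+1}/\gamma_k\le6/55$ for $k\ge4$.

\begin{lem}\label{Cubic}
The polynomial $p(w)=1+\phi_1w+\phi_2w^2+\phi_3w^3$ has no zeros in the disc
$|w|\le5/6$.
\end{lem}

{\it Proof.} We may assume that $f\in S$. Let $|z|=r$, where $r^2=5/6$, and
let $P$ and $Q$ be the values at $z$ of the odd and even parts of $1/f$.
Lemma~\ref{Ratio} gives $|a_2|\le\sqrt3$. By the area theorem and the
Cauchy--Schwarz inequality,
$$
|Q|\le\sqrt3+\Bigl(\sum_{j\ge1}\frac{r^{4j}}{2j}\Bigr)^{1/2}
=\sqrt3+\Bigl(\frac12\log\frac{36}{11}\Bigr)^{1/2}<2.503,
$$
so that $r^2|Q|^2<21/4$. In the same way,
$r|P|\le1+(\sum_{n\ge1}r^{2n})^{1/2}<4$. Golusin's inequality with $z'=-z$
gives $r|P|\ge1/6$. Since $F(z)=P/(P^2-Q^2)$,
$$
\frac1{|\phi(z^2)|}\le r|P|+\frac{r^2|Q|^2}{r|P|}
\le\max_{1/6\le x\le4}\Bigl(x+\frac{21}{4x}\Bigr)
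=\frac16+\frac{63}{2}<32 .
$$
On the other hand, when $|w|=5/6$, \eqref{gamma} gives
$$
|\phi(w)-p(w)|\le\frac2{35}\Bigl(\frac56\Bigr)^4\frac{11}{10}
<0.031<\frac1{32}.
$$
The lemma follows from Rouch\'e's theorem.
\hfill $\Box$

\medskip

We shall need two averages of $\phi$ along radii, namely
$$
A(w)=\sum_{k=0}^\infty\frac{3\,\phi_k}{2k+3}\,w^k,\qquad
B(w)=\sum_{k=0}^\infty\frac{15\,\phi_k}{(2k+3)(2k+5)}\,w^k .
$$

\begin{lem}\label{Positive}
For $|w|\le1$, we have $B(w)\ne0$ and $\re\bigl(A(w)/B(w)\bigr)>0$.
\end{lem}

{\it Proof.} Fix $w$. It suffices to prove that $|13B-5A|<13|B|$, or
equivalently, that $13B+\eta(13B-5A)\ne0$ whenever $|\eta|\le1$. Multiplied
by $35$, this quantity is
$$
\Sigma=\sum_{k=0}^\infty\beta_k\bigl(13+(8-2k)\eta\bigr)\phi_kw^k,
\qquad \beta_k=\frac{525}{(2k+3)(2k+5)} .
$$
The first four weights $\beta_k$ are $35$, $15$, $25/3$ and $175/33$. Let
$\Sigma_0$ be obtained from $\Sigma$ by dropping the terms with $k\ge4$ and
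replacing $\beta_3$ by $625/108$. This changes $\beta_3$ by less than $1/2$.
Since $|13+(8-2k)\eta|\le2k+5$ for $k\ge4$,
\begin{equation}\label{error}
|\Sigma-\Sigma_0|\le\frac{15}2\gamma_3
+\sum_{k\ge4}\frac{525}{2k+3}\gamma_k
\le\frac{18}7+\frac{525}{11}\cdot\frac2{35}\cdot\frac{55}{49}
=\frac{276}{49}<6 .
\end{equation}

By Lemma~\ref{Cubic}, there is a factorization
$p(wt)=\prod_{j=1}^3(1-\frac65\zeta_jt)$ with all $|\zeta_j|\le1$. In terms
of the $\zeta_j$, the sum $\Sigma_0$ is a symmetric polynomial of degree at
most one in each variable. By Walsh's theorem, there is a $\zeta$ with
$|\zeta|\le1$ such that
$$
\Sigma_0=13u(\zeta)+4\eta\,v(\zeta),
$$
where
$$
u(\zeta)=35-54\zeta+36\zeta^2-10\zeta^3,\qquad
v(\zeta)=70-81\zeta+36\zeta^2-5\zeta^3 .
$$
We claim that
\begin{equation}\label{uv}
|u(\zeta)|\ge7\quad\mbox{and}\quad|v(\zeta)|\le3|u(\zeta)|
\qquad(|\zeta|\le1).
\end{equation}
This gives $|\Sigma_0|\ge7$, and so $\Sigma\ne0$ by \eqref{error}.

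The polynomial $u$ is strictly decreasing on the real line, with $u(1)=7$
and $u(2)=-9$. Thus it has one real zero, which lies in $(1,2)$. The product
of its zeros is $7/2$, so the two conjugate zeros also lie outside the
closed unit disc. By the maximum principle for $1/u$ and $v/u$, we need only
check \eqref{uv} when $|\zeta|=1$. There, with $x=|1-\zeta|^2$,
\begin{eqnarray*}
|u|^2&=&49+x\,(144-300x+350x^2),\\
|v|^2&=&400+216x+825x^2+350x^3,\\
9|u|^2-|v|^2&=&41+1080x-3525x^2+2800x^3\\
&=&(x-0.64)^2(2800x+59)+8.64x+16.8336 .
\end{eqnarray*}
The quadratic in the first line has negative discriminant, and the last line
is positive for $x\ge0$. This proves \eqref{uv}.
\hfill $\Box$

\medskip

Applied to $f''$, Lemma~\ref{Positive} controls the motion of zeros as $A$
is deformed into $\phi$. The argument is of the kind familiar from
subordination chains.

\begin{lem}\label{Combination}
No convex combination of $A$ and $\phi$ has a zero in $\D$.
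\end{lem}

{\it Proof.} If $f''$ is constant, then $A=\phi=1$. Otherwise, let
$\tilde\phi,\tilde A,\tilde B$ be the functions attached to $f''$. From
$$
\phi_{k+1}=\frac{d_3}{d_1}\,\frac{\tilde\phi_k}{(2k+2)(2k+3)},
$$
we obtain
$$
\phi'=\frac{d_3}{6d_1}\tilde A,\qquad A'=\frac{d_3}{10d_1}\tilde B .
$$
By Lemma~\ref{Positive}, $A'\ne0$ and $\re(\phi'/A')>0$ in $\D$. Since
$\phi=A+\frac23wA'$, the convex combinations in question are
$$
h_s=A+swA',\qquad 0\le s\le\tfrac23 .
$$
Each quotient $h_s'/A'$ is a convex combination of $1$ and $\phi'/A'$, and
so has positive real part in $\D$.

Suppose that some $h_s$ vanishes in $\D$. By compactness, we can choose a
pair $(s,w)$ with $h_s(w)=0$ and $|w|$ as small as possible. Then
$0<|w|<1$, and $s<2/3$ because $h_{2/3}=\phi$. As $h_s'(w)\ne0$, this zero
continues to a differentiable function $w(s)$, with
$$
\frac{d}{ds}\log|w(s)|=-\re\frac{A'(w)}{h_s'(w)}<0 .
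$$
A small increase in $s$ therefore gives a zero of smaller modulus, which is
a contradiction.
\hfill $\Box$

\section{Minimum moduli and Green's function}

For an entire function $g$, let $\mu_g(r)=\min_{|z|=r}|g(z)|$. As a minimum
of uniformly Lipschitz functions of $r$, it is Lipschitz on $[0,1]$. Hence
it is differentiable almost everywhere and is an indefinite integral of its
derivative. The next lemma is classical.

\begin{lem}\label{Minimum}
Let $0<r<1$, and suppose that $\mu_g$ is positive and differentiable at $r$.
If the minimum on the circle of radius $r$ is attained at $z$, then
$$
\frac{zg'(z)}{g(z)}=\frac{r\mu_g'(r)}{\mu_g(r)} .
$$
In particular, $|\mu_g'(r)|=|g'(z)|\ge\mu_{g'}(r)$.
\end{lem}

{\it Proof.} The angular derivative of $\log|g|$ vanishes at $z$, so
$zg'(z)/g(z)$ is real. The function $t\mapsto\log|g(tz)|-\log\mu_g(tr)$ is
non-negative and vanishes at $t=1$. Its derivative there is zero, and this
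identifies the real part.
\hfill $\Box$

\medskip

For a continuous function $y$ on $[0,1]$, define
$$
(Gy)(r)=\int_0^1\min(r,t)\bigl(1-\max(r,t)\bigr)\,y(t)\,dt .
$$
This is the {\sl Green's operator} of the interval: $-(Gy)''=y$, and $Gy$
vanishes at $0$ and $1$. Its kernel is symmetric and non-negative. For
$f\in\U$, let
$$
m_n(r)=\min_{|z|=r}\tfrac12\bigl|f^{(n)}(z)-f^{(n)}(-z)\bigr| .
$$
Note that $m_n(r)/r\to|d_{n+1}|$ as $r\to0$.

\begin{thm}\label{Green}
If $f\in\U$, then $m_n\ge Gm_{n+2}$ on $[0,1]$ for every $n\ge0$.
\end{thm}

{\it Proof.} We may assume that $n=0$. We may also assume that $f''$ is not
constant, since otherwise $m_2=0$. Let $F$ be the odd part of $f$, so that
$F''$ is the odd part of $f''$, and put $H=zF'-F$. We pass from $F''$ to $F$
in two steps, using
$$
H'=zF'',\qquad (F/z)'=H/z^2 .
$$

With $\tilde\phi$ and $\tilde A$ attached to $f''$, we have
$$
zH'(z)=d_3z^3\tilde\phi(z^2),\qquad H(z)=\tfrac13d_3z^3\tilde A(z^2).
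$$
Lemma~\ref{Combination}, applied to $f''$, shows that for $0<|z|<1$ we have
$H(z)\ne0$ and $zH'(z)/H(z)\notin(-\infty,0]$. By Lemma~\ref{Minimum},
$\mu_H'$ is positive wherever it exists in $(0,1)$, and at such points
$\mu_H'(r)\ge r\,m_2(r)$. Hence
$$
\mu_H(x)\ge\int_0^xt\,m_2(t)\,dt\qquad(0\le x\le1).
$$

The function $F/z$ has no zeros in $\D$, so its minimum modulus $m_0(r)/r$
is non-increasing. By Lemma~\ref{Minimum} again,
$-(m_0(r)/r)'\ge\mu_H(r)/r^2$ almost everywhere. Since $m_0(1)\ge0$,
$$
\frac{m_0(r)}r\ge\int_r^1\frac1{x^2}\int_0^xt\,m_2(t)\,dt\,dx
=\int_0^1\Bigl(\frac1{\max(r,t)}-1\Bigr)t\,m_2(t)\,dt .
$$
Multiplying by $r$ gives the theorem.
\hfill $\Box$

\section{Lidstone polynomials bound the type}

To iterate Theorem~\ref{Green}, let $\Lambda_0(t)=1-t$ and
$\Lambda_{k+1}=G\Lambda_k$. Up to sign and reflection, these are the
{\sl Lidstone polynomials}, with generating function
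$$
\sum_{k=0}^\infty\Lambda_k(t)\,x^{2k}=\frac{\sin\bigl(x(1-t)\bigr)}{\sin x}.
$$
Their size is governed by the poles at $x=\pm\pi$. Explicitly, $G$
multiplies $\sin j\pi t$ by $(j\pi)^{-2}$, so the sine series of $1-t$
yields
\begin{equation}\label{Fourier}
\Lambda_k(t)=2\sum_{j=1}^\infty\frac{\sin j\pi t}{(j\pi)^{2k+1}}
\qquad(k\ge1,\ 0\le t\le1).
\end{equation}
Since $G$ preserves inequalities, $m_0\ge G^Nm_{2N}$. We compare slopes at
$0$, using $(Gy)'(0)=\int_0^1(1-t)y(t)\,dt$ and the symmetry of $G$, and
arrive at the following lemma.

\begin{lem}\label{Lidstone}
If $f\in\U$ and $N\ge1$, then
$$
|d_1|\ge\int_0^1m_{2N}(t)\,\Lambda_{N-1}(t)\,dt .
$$
\end{lem}

It remains to bound the two factors in the integral from below.

\begin{thm}\label{Coefficients}
If $f\in\U$, then $|d_n|\le4\pi^{n-1}|d_1|$ for all $n\ge1$.
\end{thm}

{\it Proof.} We have $\gamma_k\le6/5$ for $k\ge2$. Thus, for the function
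$\phi$ attached to any non-constant member of $\U$, and for $|w|\le9/25$,
$$
|\phi(w)-1|\le\Bigl(2+\frac65\cdot\frac9{16}\Bigr)|w|\le\frac{25}9|w| .
$$
Applying this to $f^{(2N)}$, we get
$$
m_{2N}(t)\ge|d_{2N+1}|\;t\,\bigl(1-\tfrac{25}9t^2\bigr)
\qquad(0\le t\le\tfrac35),
$$
which holds trivially if $f^{(2N)}$ is constant.

Next, with $s=1-t$, the product formula for the sine gives
$$
\Lambda_1(t)=\frac{s(1-s^2)}6\ge\frac{\sin\pi t}{6\pi}.
$$
Also $\sin\pi t\ge\pi t(1-t)$ on $[0,1]$. (For $t\le1/2$ this follows from
$\sin x\ge x-x^3/6$, and both sides are symmetric about $1/2$.) Hence, for
$N\ge2$,
$$
\Lambda_{N-1}(t)\ge\pi^{4-2N}\,\frac{\sin\pi t}{6\pi}
\ge\pi^{4-2N}\,\frac{t(1-t)}6 .
$$
Since
$$
\int_0^{3/5}t^2(1-t)\bigl(1-\tfrac{25}9t^2\bigr)\,dt=\frac9{500}
\qquad\mbox{and}\qquad\frac{\pi^4}6\cdot\frac9{500}>\frac27,
$$
Lemma~\ref{Lidstone} gives
$$
|d_{2N+1}|\le\tfrac72\,\pi^{2N}|d_1| .
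$$
By Lemma~\ref{Ratio}, this is true for $N=0$ and $N=1$ as well. Finally,
applying it to $f'$, we find that
$$
|d_{2N+2}|\le\tfrac72\,\pi^{2N}|d_2|
\le\tfrac72\sqrt{12}\,\pi^{2N}|d_1|\le4\pi^{2N+1}|d_1| .
$$
\hfill $\Box$

\medskip

For $f\in E$ we have $d_1=1$ and $d_n=n!\,a_n$, and so
$M(r,f)\le4(e^{\pi r}-1)/\pi$. This completes the proof of
Theorem~\ref{Type}.

\section{The fastest growth}

To prove Theorem~\ref{Growth}, we pass to limits of high derivatives. For
such a limit, Theorem~\ref{Green} holds with equality at every step. We
first study the functions that arise in this way.

\begin{lem}\label{Equality}
Let $g\in\U$, and let $(\ell_k)_{k\ge0}$ be non-negative numbers with
$\ell_{k+2}=\ell_k$. Suppose that for every $k\ge0$ the odd part of
$\pi^{-k}g^{(k)}$ has minimum modulus $\ell_k\sin\pi r$ for $0\le r\le1$.
Then $|g^{(k)}(0)|=\pi^k\ell_{k-1}$ for $k\ge1$, and
$\ell_1\le\ell_0\coth\pi$.
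\end{lem}

{\it Proof.} Put $c_k=\pi^{-k}g^{(k)}(0)$. For $k\ge1$, the odd part of
$\pi^{1-k}g^{(k-1)}$ is
\begin{equation}\label{oddpart}
c_k\,\pi z+c_{k+2}\frac{(\pi z)^3}{3!}+c_{k+4}\frac{(\pi z)^5}{5!}+\cdots .
\end{equation}
Letting $r\to0$ gives $|c_k|=\ell_{k-1}$, which is the first assertion. For
the second, we may assume that $\ell_1>0$. Then $g$ is not constant, so it
is univalent and $\ell_0=|c_1|>0$. Thus $c_k\ne0$ and $|c_{k+2}|=|c_k|$ for
all $k\ge1$.

Let $\kappa=c_kc_{k+4}/c_{k+2}^2$, so that $|\kappa|=1$. At a point $z$ with
$z^2=-r^2c_k/c_{k+2}$, the series \eqref{oddpart} has modulus
$$
|c_k|\Bigl(\pi r-\frac{(\pi r)^3}{3!}+(\re\kappa)\frac{(\pi r)^5}{5!}
+O(r^7)\Bigr).
$$
This is at least $|c_k|\sin\pi r$, and hence $\kappa=1$. It follows that
$c_{k+2}/c_k$ has one value $\omega_1$ for all odd $k$ and one value
$\omega_2$ for all even $k\ge2$, with $|\omega_1|=|\omega_2|=1$.

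We show next that $\omega_1=\omega_2$. When $g^{(k-1)}$ is normalized to lie
in $S$, its second and third coefficients are $a_2=\pi c_{k+1}/(2c_k)$ and
$a_3=\pi^2c_{k+2}/(6c_k)$. Since $|a_2^2-a_3|\le1<\pi^2/6=|a_3|$, each of
the numbers
$$
q_k=\frac{c_{k+1}^2}{c_kc_{k+2}}\qquad(k\ge1)
$$
has positive real part. Now $q_{2j+1}=q_1(\omega_2/\omega_1)^{2j}$, and the
orbit of a non-trivial rotation cannot stay in the open right half-plane.
So $\omega_1/\omega_2=\pm1$. But $\omega_1/\omega_2=q_1q_2$ is a product of
two numbers with positive real part, and cannot be $-1$.

After a rotation of the variable, we therefore have $g'''=\pi^2g'$. If $g'$
is a multiple of $e^{\pi z}$ or of $e^{-\pi z}$, then $\ell_1=\ell_0$.
Otherwise $g'(z)=C\sinh\pi(z+b)$, where we may take $b=x+iy$ with
$|y|\le1/2$. As $g'$ has no zeros in $\D$, we have $x^2+y^2\ge1$. Moreover,
$$
\Bigl(\frac{\ell_1}{\ell_0}\Bigr)^2=|\coth\pi b|^2=\frac{1+\tau}{1-\tau},
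\qquad\tau=\frac{\cos2\pi y}{\cosh2\pi x}.
$$
If $|y|\ge1/4$, then $\tau\le0$. If $|y|<1/4$, then $|x|\ge1-y^2$, so that
$$
\cosh2\pi x\ge e^{-2\pi y^2}\cosh2\pi,\qquad\mbox{while}\qquad
\cos2\pi y\le e^{-2\pi^2y^2}.
$$
In both cases $\tau\le1/\cosh2\pi$, and hence $\ell_1/\ell_0\le\coth\pi$.
\hfill $\Box$

\medskip

{\it Proof of Theorem \ref{Growth}.} For $n\ge1$, let
$$
g_n=\pi^{1-n}f^{(n)},\qquad y_n=\pi^{1-n}m_n,\qquad
I_n=2\int_0^1y_n(t)\sin\pi t\,dt .
$$
By Theorem~\ref{Coefficients}, $|g_n(z)|\le4e^{\pi|z|}$, so the functions
$y_n$ are uniformly bounded on $[0,1]$. By Theorem~\ref{Green},
$y_n\ge\pi^2Gy_{n+2}$. Integrating against $\sin\pi t$ gives
$I_n\ge I_{n+2}\ge0$. Hence the limit $\ell_k=\lim_{j\to\infty}I_{k+2j}$
exists and depends only on the parity of $k$. By \eqref{Fourier},
$\pi^{2N-1}\Lambda_{N-1}(t)$ tends uniformly to $2\sin\pi t$. Letting
$N\to\infty$ in Lemma~\ref{Lidstone}, we obtain
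$$
\ell_0\le1 .
$$

Every increasing sequence of even integers $n$ has a subsequence along which
$g_n$ converges, locally uniformly in the plane, to some $g\in\U$. Along
this subsequence, $y_{n+k}$ converges uniformly on $[0,1]$ to the minimum
modulus $Y_k$ of the odd part of $\pi^{-k}g^{(k)}$. The first sine
coefficient of $Y_k$ is $\ell_k$. The function $Y_k-\pi^2GY_{k+2}$ is
continuous, non-negative and orthogonal to $\sin\pi t$, so it is zero. Thus
$$
Y_k=(\pi^2G)^NY_{k+2N}\qquad\mbox{for all }N .
$$
The functions $Y_{k+2N}$ are uniformly bounded, and $(\pi^2G)^N$ multiplies
the $j$-th sine coefficient by $j^{-2N}$. It follows that
$Y_k(t)=\ell_k\sin\pi t$, and Lemma~\ref{Equality} applies to $g$.

We conclude that $\ell_1\le\ell_0\coth\pi$, and that along the subsequence
$$
\frac{|d_{n+1}|}{\pi^{n}}\to\frac{|g'(0)|}{\pi}=\ell_0,\qquad
\frac{|d_{n+2}|}{\pi^{n+1}}\to\frac{|g''(0)|}{\pi^2}=\ell_1 .
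$$
These limits do not depend on the subsequence. Hence $L_{\rm odd}$ and
$L_{\rm even}$ exist, and equal $\ell_0$ and $\ell_1$. Finally,
$$
M(r,f)\le\sum_{n\ge1}\frac{|d_n|}{n!}r^n
=\frac{\ell_0\sinh\pi r+\ell_1\cosh\pi r}{\pi}+o(e^{\pi r}),
$$
and so
$$
\limsup_{r\to\infty}e^{-\pi r}M(r,f)\le\frac{1+\coth\pi}{2\pi}
=\frac1{\pi(1-e^{-2\pi})}.
$$
For $f_*$, we have $d_n=\pi^{n-1}$ when $n$ is odd and
$d_n=\pi^{n-1}\coth\pi$ when $n\ge2$ is even, so equality holds throughout.
\hfill $\Box$

\section{Radii of univalence}

In this section, $f$ is any function analytic at the origin, and $\rho_n$ is
the radius of univalence of $f^{(n)}$. We compare $\rho_n$ with a scale that
changes slowly with $n$.

\begin{thm}\label{Radii}
Let $s_1,s_2,\ldots$ be positive numbers with $s_{n+1}/s_n\to1$, and suppose
that
$$
K=\limsup_{n\to\infty}\bigl(s_1s_2\cdots s_n|d_n|\bigr)^{1/n}
$$
is positive and finite. Then $\liminf_{n\to\infty}\rho_n/s_n\le\pi/K$.
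\end{thm}

{\it Proof.} Multiplying every $s_n$ by a constant multiplies $K$ by the
same constant. So it suffices to show that $K\le\pi$ if $\rho_n\ge s_n$ for
all large $n$. For such $n$ we have $d_{n+1}\ne0$, and
$$
f_n(z)=\frac{f^{(n)}(s_nz)-d_n}{s_nd_{n+1}}
$$
belongs to $S$. Its $k$-th derivative is univalent in the disc
$|z|<s_{n+k}/s_n$, whose radius tends to $1$. By Hurwitz's theorem, every
limit of a subsequence of $(f_n)$ lies in $\U$. Since $S$ is compact,
Theorem~\ref{Coefficients} gives, for each fixed $k\ge1$,
$$
\limsup_{n\to\infty}\,s_n^k\Bigl|\frac{d_{n+k+1}}{d_{n+1}}\Bigr|
=\limsup_{n\to\infty}|f_n^{(k+1)}(0)|\le4\pi^k .
$$
Put $D_n=s_1\cdots s_n|d_n|$. Then $\limsup_nD_{n+k}/D_n\le4\pi^k$, and
hence $K\le4^{1/k}\pi$. Now let $k\to\infty$.
\hfill $\Box$

\begin{cor}\label{Sharp}
If the Taylor series of $f$ has radius of convergence $R$, where
$0<R<\infty$, then
$$
\liminf_{n\to\infty}\,n\rho_n\le\pi R .
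$$
If $f$ is entire of order $\lambda$ and type $T$, both positive and finite,
then
$$
\liminf_{n\to\infty}\,n^{1-1/\lambda}\rho_n
\le\frac{\pi}{(\lambda T)^{1/\lambda}} .
$$
The constant $\pi$ is best possible in the first inequality, and in the
second for every $\lambda$.
\end{cor}

{\it Proof.} Take $s_n=n^{\delta-1}$, with $\delta=0$ in the first case and
$\delta=1/\lambda$ in the second. Then
$K=\limsup\,((n!)^\delta|a_n|)^{1/n}$, where $a_n=d_n/n!$. In the first
case, $K=1/R$. In the second, the formula
$\limsup n|a_n|^{\lambda/n}=e\lambda T$ for the type and Stirling's formula
give $K=(\lambda T)^{1/\lambda}$.

For sharpness, let $f(z)=\sum_{n\ge0}z^n/(n!)^\delta$, so that $K=1$. This
series has radius of convergence $1$ when $\delta=0$, and has order
$1/\delta$ and type $\delta$ when $\delta>0$. The series
$$
\frac{f^{(n)}(s_nz)}{d_n}
=\sum_{k=0}^\infty\frac{z^k}{k!}
\prod_{j=1}^k\Bigl(1+\frac jn\Bigr)^{1-\delta}
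$$
is bounded by $(1-|z|/n)^{-n-1}$ for $|z|<n$, and its coefficients tend to
those of $e^z$. It therefore converges locally uniformly to $e^z$, whose
radius of univalence is $\pi$. By Hurwitz's theorem, $\rho_n/s_n\to\pi$.
\hfill $\Box$

\section{Loose ends}

Our results do not determine $\alpha$, and the factor $4$ in
Theorem~\ref{Type} has not been optimized. The function $f_*$ shows that the
inequality $|a_n|\le\pi^{n-1}/n!$ fails in $E$ for every even $n$. For odd
$n$, Theorem~\ref{Growth} shows that it holds in the limit for each fixed
function. Does it hold for every odd $n$? By passing to derivatives, one
sees that this is equivalent to the single inequality $|a_3|\le\pi^2/6$.
Together with $|a_2^2-a_3|\le1$, that inequality would give $\alpha<1.627$.

In the proof of Theorem~\ref{Green}, full univalence enters only through the
rough estimates in Lemmas \ref{Ratio} and \ref{Cubic}. The constant $\pi$
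comes from the weaker fact that $f^{(n)}(z)\ne f^{(n)}(-z)$. It would be
interesting to know whether an odd function must be entire of exponential
type at most $\pi$ as soon as it and all its even derivatives have simple
zeros at the origin and no other zeros in $\D$. Finally, if a function and
all its derivatives take each value at most $p$ times in $\D$, is its
exponential type at most $p\pi$? The function $e^{p\pi z}$ shows that no
smaller bound is possible.

\end{document}
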